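\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\Mod{{\rm Mod}}
\newcommand\Br{{\rm Br}}
\newcommand\Z{{\bf Z}}
\newcommand\R{{\bf R}}
\DeclareMathOperator\Sp{Sp}

\title{Every mapping class group of genus at least $4$\\ is generated by $3$ involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Mod_{g,b}$ be the mapping class group of a genus $g$ surface with $b$ punctures. Brendle and Farb generated it by $6$ involutions for $g\geq3$, $b=0$ and for $g\geq4$, $b=1$, and asked for the exact bound. We find this bound for every $g\geq3$ and every $b\geq0$: it is $3$ if $g\geq4$, and $4$ if $g=3$. This also answers a question of Monden.
\end{abstract}

\section{Introduction}

Let $S=S_{g,b}$ be a closed oriented surface of genus $g$ with $b$ marked points, called punctures. Its mapping class group $\Mod_{g,b}$ consists of the isotopy classes of orientation-preserving homeomorphisms that permute the punctures. An {\em involution} is an element of order two.

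McCarthy and Papadopoulos \cite{MP} showed that involutions generate $\Mod_{g,0}$ when $g\geq3$. Luo \cite{Luo} found finite generating sets of involutions, of size depending on $g$ and $b$. The first bound independent of the genus is due to Brendle and Farb \cite{BF}: six involutions suffice for $g\geq3$, $b=0$ and for $g\geq4$, $b=1$.

For closed surfaces the exact bound is now known. Korkmaz \cite{Ko} proved that four involutions suffice for $g\geq3$, and three for $g\geq8$. Y\i ld\i z \cite{Y} extended the latter result to $g\geq6$, and Guo to $g=4,5$ (see \cite{GS}). Guo and Sun \cite{GS} proved that three do not suffice in genus $3$.

Much less was known with punctures. For arbitrary $b$, work of Kassabov \cite{Ka} and Monden \cite{Mo1} gives four involutions for $g\geq7$, five for $g\geq5$, and six for $g=4$. Altun\"oz, Pamuk and Y\i ld\i z \cite{APY1} reached three when $g\geq14$ and $b$ is $2$, $3$, or even and at least $8$; see also their survey \cite{APY2}, which treats $g=13$. For $3\leq g\leq6$ and $b\geq4$ they obtained four or five involutions, according as $b$ is even or odd. Monden \cite[Question 5.5]{Mo2} asked whether three suffice for all $g\geq3$ and $b\geq0$. We settle every case.

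\begin{theorem}[Four involutions in genus three]\label{three}
For every $b\geq0$, the group $\Mod_{3,b}$ is generated by $4$ involutions, and not by fewer.
\end{theorem}

The lower bound here follows from \cite{GS}; we include a short proof. Our main result is the following.

\begin{theorem}[Three involutions generate]\label{main}
For every $g\geq4$ and every $b\geq0$, the group $\Mod_{g,b}$ is generated by $3$ involutions.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Theorem~\ref{main} is sharp, since two involutions generate a dihedral group. For $g=1,2$ no set of involutions generates, since $\Mod_{g,b}$ maps onto $\Z/12\Z$ or $\Z/10\Z$.
\item Several devices are borrowed. If an involution $\rho$ conjugates $F$ to $F^{-1}$, then $(F\rho)^2=1$; this is used in \cite{Luo,BF,Ko}. Working with quotients of two Dehn twists follows \cite{Ko}, and shifting handles and punctures by two involutions follows \cite{Ka}. Our genus $3$ generators modify those of \cite{Ko,APY1}. The main new ingredients are Lemma~\ref{braid}, which isolates a quotient of two twists in very little room, and the construction of \S\ref{four}.
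\end{enumerate}

\section{Recognizing the whole group}

Curves are simple and closed, and avoid the punctures. We write $T_x$ or $X$ for the Dehn twist about $x$. Maps are composed from right to left, so $XY(x)=y$ if $x$ and $y$ meet once. We put $[f,f']=ff'f^{-1}f'^{-1}$. All subsets of $S$ are polyhedral, and a compact set is often identified with an open regular neighborhood. We use the change of coordinates principle freely. We also use that a pure mapping class group is generated by twists, and has abelianization $\Z/10\Z$ in genus $2$ and $0$ in higher genus \cite{FM}.

Fix a subgroup $H$ of $\Mod_{g,b}$. A connected open set $U\subset S$ is {\em full} (for $H$) if $H$ contains the twist about every curve in $U$. Filling in a disc with at most one puncture preserves fullness. If $S$ is full and $H$ induces every permutation of the punctures, then $H=\Mod_{g,b}$.

\begin{lemma}[Enlarging a full set]\label{glue}
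Let $U$ be full and of genus at least $2$.
\begin{enumerate}
\item[(a)] If $X\in H$ and $x$ meets $U$ in a single arc, which does not separate $U$, then $U\cup x$ is full.
\item[(b)] If $V$ is full and $U\cap V$ is connected of positive genus, then $U\cup V$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace punctures by boundary circles. In genus at least $2$, with $n\geq1$ boundary circles, the mapping class group is generated by the twists about Humphries' curves, where the first curve of the chain is replaced by $n$ parallel copies separated by boundary circles \cite[\S4.4]{FM}, \cite{LP}.

In (a) we attach a band to $U$. If its feet lie on one boundary circle, choose coordinates in which $x$ is the last parallel copy and all other generating curves lie in $U$. Otherwise do the same with $x$ the last curve of the chain.

In (b), the sets $U\setminus V$ and $V\setminus U$ are disjoint and closed in $U\cup V$. So, up to isotopy, $V$ is built from $U\cap V$ by attaching bands and discs, and $U\cup V$ is built from $U$ by attaching the same ones. The part of $V$ built at any stage is connected of positive genus. Hence the core of the next band closes up, along a nonseparating arc in that part, to a curve in $V$. Now apply (a).
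\end{proof}

We often use (b) in the following form.
\begin{quote}
$(\dagger)$ If $S\setminus C$ and $S\setminus C'$ are full, and $S\setminus(C\cup C')$ is connected of genus at least $2$, then $S\setminus(C\cap C')$ is full.
\end{quote}

Write $x\sim y$ if $XY^{-1}\in H$. This is an $H$-invariant equivalence relation on curves.

\begin{lemma}[Equivalent curves]\label{equiv}
(a) Suppose that $x\sim x'$, $y\sim y'$, and $x$ meets $y$ once. If $x'$ is disjoint from $x,y,y'$ and $y'$ is disjoint from $x$, then $x\sim y$.

(b) Let $\mathcal C$ be a set of equivalent curves whose disjointness graph is connected, and let $J$ be generated by their twists. Then $[J,J]\subset H$. If a curve of $\mathcal C$ lies in a set of genus at least $3$ that is full for $J$, then $J\subset H$.
\end{lemma}

\begin{proof}
(a) The element $XX'^{-1}YY'^{-1}$ of $H$ takes $(x,x')$ to $(y,x')$.

(b) Let $J_0\subset H$ be generated by the $XY^{-1}$ with $x,y\in\mathcal C$ disjoint. By connectedness it contains $WX^{-1}$ and $W^{-1}X$ for all $w,x\in\mathcal C$. These conjugate a generator $XY^{-1}$ just as $W$ and $W^{-1}$ do. So $J_0$ is normal in $J$, with cyclic quotient generated by any one of the twists. Under the last hypothesis one of the twists lies in $[J,J]$.
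\end{proof}

In genus $n=3$ or $4$ we use Lickorish's curves $a_i,b_i$ $(1\leq i\leq n)$ and $c_i$ $(1\leq i<n)$, drawn as $\alpha_i,\beta_i,\gamma_i$ in \cite[Figure 1]{BF}. Here $a_i$ meets $b_i$ once, $c_i$ meets $b_i$ and $b_{i+1}$ once, and there are no other intersections. The complement consists of discs $D_0,\dots,D_{n-1}$, where for $i\geq1$ the disc $D_i$ lies in the pair of pants bounded by $a_i,c_i,a_{i+1}$. There is a half-turn $\rho$ with
$$\rho(a_i)=a_{n+1-i},\qquad \rho(b_i)=b_{n+1-i},\qquad \rho(c_i)=c_{n-i}.$$
It rotates $D_0$ and takes $D_i$ to $D_{n-i}$. We will obtain $S$ by adding punctures and handles to these discs.

\begin{lemma}[Lickorish's curves]\label{lick}
If Lickorish's curves are all equivalent, and nothing has been added to some $D_i$ with $i\geq1$, then their union is full.
\end{lemma}

\begin{proof}
Let $J$ be generated by their twists. The chain $a_i,b_i,c_i,b_{i+1},a_{i+1}$ together with $D_i$ gives a genus $2$ surface with one boundary circle, which is full for $J$ by Humphries' theorem. The intersection graph is a tree, so Lemma~\ref{glue}(a) adds the other curves one at a time. Now use Lemma~\ref{equiv}(b).
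\end{proof}

A {\em line} is an embedded arc with endpoints at punctures; we allow a single puncture or the empty set. The punctures on a line divide it into {\em edges}. We use the same letter for an edge and for the half twist about it. Given a line $L$ and an integer $k$, let $L^-$ be the subline that omits the last $k$ punctures.

\begin{lemma}[Two reversals of a line]\label{line}
Let $k\in\{1,2\}$. Suppose that $\rho_1\in H$ reverses $L^-$ and $\rho_2\in H$ reverses $L$.
\begin{enumerate}
\item[(a)] If $S\setminus L^-$ is full, so is $S$.
\item[(b)] Suppose that an element of $H$ induces a $3$-cycle of consecutive punctures of $L$. Then the punctures of $L$ lie in one orbit. Moreover $H$ induces the alternating group on a set containing these three and all interior punctures of $L$, and also the endpoints if $k=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. By $(\dagger)$ there is a smallest subline of $L$ with full complement, and it is nonempty. It is invariant under $\rho_1$ and $\rho_2$, which is impossible because $L^-$ and $L$ have different midpoints.

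(b) The element $\rho_2\rho_1$ moves each puncture of $L^-$ forward by $k$ steps. Conjugating by it and its inverse gives a sequence of overlapping $3$-cycles.
\end{proof}

In applying (b), recall that a transitive permutation group containing the alternating group on more than half of the points, and on at least three, contains the whole alternating group.

Finally we describe the {\em torus model} for a pair $(L,L^-)$. In $\R^2/\Z^2$, let $L^-$ be a short vertical segment, symmetric about the origin. Continue it vertically to a puncture at $(0,\frac12)$ and, if $k=2$, horizontally to a puncture at $(\frac12,\frac12)$. The involution $-1$ reverses $L^-$ and fixes the last $k$ punctures. We may remove two discs that it interchanges or, if $k=1$, an invariant disc about $(\frac12,\frac12)$. The set $L\cup(-L)$ does not separate. So if an element of $H$ acts on a subsurface of $S$ as in this model, $(\dagger)$ gives
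\begin{equation}\label{model}
S\setminus L\ \mbox{is full}\quad\Longrightarrow\quad S\setminus L^-\ \mbox{is full.}
\end{equation}

\section{Proof that $4$ involutions generate in genus $3$}

Put all the punctures on a line $L\subset D_0$ that is reversed by $\rho_2=\rho$. Let $k=0$ if $b\leq1$, let $k=2$ if $b\geq5$ is odd, and let $k=1$ otherwise. Let $\rho_1$ be an involution that interchanges $(a_1,b_1)$ with $(a_2,b_2)$, and acts on the complementary two-holed torus as in the torus model. If $b\geq4$, let $s_1,s_2$ be the two middle edges of $L^-$ and put $\beta=s_2s_1^{-1}$. Otherwise put $\beta=1$. Set
$$G=A_1A_2^{-1}\beta,\qquad F=(A_1B_1C_1)(A_3B_3C_2)^{-1}.$$
Since $\rho_1$ inverts $G$ and $\rho_2$ inverts $F$, the elements $\rho_1,\rho_2,G\rho_1,F\rho_2$ are involutions. Let $H$ be the group they generate.

We have $[F,G]=B_1A_1^{-1}$, so $a_1\sim b_1$. Applying $F$ gives $b_1\sim c_1$, and applying $\rho_1$ gives $a_2\sim b_2$. Lemma~\ref{equiv}(a) gives $c_1\sim b_2$. Applying $\rho_2$, we see that all eight curves are equivalent. So $S\setminus L$ is full by Lemma~\ref{lick}. This suffices for $b\leq1$, and for $b\geq2$ the surface $S$ is full by (\ref{model}) and Lemma~\ref{line}(a).

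If $b\leq3$, then $\rho_1$ and $\rho_2$ generate all permutations of the punctures. If $b\geq4$, Lemma~\ref{line}(b) applied to $G$ yields the alternating group. The numbers of punctures fixed by $\rho_1$ and $\rho_2$ then differ by two, so one of them is an odd permutation. Hence $H=\Mod_{3,b}$.

For the lower bound, let $V=H_1(S_{3,0};\R)$. The group acts irreducibly, through $\Sp(6,\Z)$, on the $14$-dimensional space $\Lambda^3V/V$. A symplectic involution other than $-1$ has eigenspaces of dimensions $2$ and $4$ on $V$, and hence of dimensions $4$ and $10$ on $\Lambda^3V/V$. Three involutions therefore have a common eigenvector, because $3\cdot4<14$. This proves Theorem~\ref{three}.\qed

\section{The sharp bound on involutions}

From now on $g\geq4$. One construction covers everything except $b=4$ with $g$ even, which we treat in \S\ref{four}.

\subsection{Isolating a quotient of two twists}

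Let $\Br$ be the braid group with standard generators $\sigma_1,\sigma_2,\sigma_3$, and let $\Br'$ be its commutator subgroup. Put
$$u=\sigma_1\sigma_2,\qquad v=\sigma_3,\qquad z=\sigma_1\sigma_3^{-1},$$
and let $E$ be the normal closure of $z$. We will use the following fact several times.
\begin{quote}
$(*)$ In a quotient of $\Br$ in which $z$ commutes with $\sigma_2$, or with $u$, or with $\sigma_2\sigma_1^{-1}$, we have $z=1$.
\end{quote}
Indeed $z$ commutes with $\sigma_1$ and $\sigma_3$, so it becomes central, and comparing the two braid relations gives $z^2=z$. In particular $[E,\Br']=E$.

Call a pair $(w,w')$ of group elements {\em tame} if it satisfies one of the relations
$$ww'=w'w,\qquad ww'w=w'ww',\qquad \omega w=w'\omega\quad(\omega=ww'^{-1}w^{-1}w').$$
The third is the relation of the figure-eight knot group. It holds for $w=\sigma_2\sigma_1^{-1}$ and $w'=\sigma_2\sigma_3^{-1}$ (compare \cite{GL}). Indeed, in that case $\omega=(\sigma_2\sigma_3\sigma_2)(\sigma_3\sigma_2\sigma_1)^{-1}$, which conjugates $(\sigma_1,\sigma_2)$ to $(\sigma_3,\sigma_2)$. The second relation holds for $(\sigma_1\sigma_2,\sigma_3\sigma_2)$, since both sides equal the Garside half twist.

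\begin{lemma}[Separating the factors]\label{braid}
Let $\Gamma\subset\Br\times\Br\times J_1\times\dots\times J_n$ be generated by
$$f=(u,v,w_1,\dots,w_n),\qquad f'=(v,u,w_1',\dots,w_n'),$$
where each pair $(w_i,w_i')$ is tame. Let $\pi$ be the first projection. Then:
\begin{enumerate}
\item[(a)] $\pi(\Gamma)=\Br$;
\item[(b)] for each $i$, the image under $\pi$ of the kernel of $\Gamma\to J_i$ contains $\Br'$;
\item[(c)] $\Gamma$ contains $E\times1\times\dots\times1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The braid relations give $uvu=\sigma_2vuv$. Hence
\begin{equation}\label{r}
r=ff'f(f'ff')^{-1}=(\sigma_2,\sigma_2^{-1},\dots).
\end{equation}
This proves (a), so $\pi$ takes normal subgroups to normal subgroups.

For (b) we must show that imposing a tame relation on $(u,v)$ makes $\Br$ abelian. This is clear for the first relation, and the second kills $\sigma_2$. For the third, put $t=uvu^{-1}=z\sigma_2z^{-1}$, so that $tvt=vtv$ and $\omega=t^{-1}v$. The relation says that $u=v^{-1}tvt^{-1}v=v^{-2}tv^2$. It therefore implies the second relation.

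For (c), note that $f'r=(z^{-1}u,\sigma_1,\dots)$, so $[f,f'r]=([u,z^{-1}u],1,\dots)$. By $(*)$, the kernel of the second projection has $\pi$-image containing $E$. Take its commutator with the kernels of $\Gamma\to J_1,\dots,J_n$ in turn. Each step kills one more coordinate, and the $\pi$-image still contains $[E,\Br']=E$.
\end{proof}

\subsection{The three involutions}

{\bf The handles.} Start with Lickorish's curves in genus $4$, and replace $D_0$ by a surface $D$ of genus $g-4$. Let $P_1$ and $P_2$ be neighborhoods of the chains $(a_1,b_1,c_1)$ and $(c_2,b_3,a_3)$. The complement of $P_1\cup P_2$ has two components, each joining $P_1$ to $P_2$. One is an annulus $Z$ with core $a_2$. The other, $M$, contains $D$, $D_3$ and a neighborhood $\Theta_4$ of $a_4\cup b_4$.

Choose disjoint one-holed tori $\Theta_5,\dots,\Theta_g$ in $D$ and join them to $\partial D$ by disjoint arcs, called {\em tethers}. The odd-numbered tethers end on a short arc of $c_1$, and the even-numbered ones on its image in $c_3$ under $\rho$. Both families occur in increasing order along the oriented circle $\partial D$. Let $D'$ be the disc left in $D$ after removing the tori and tethers.

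The involution $\rho_1$ equals $\rho$ outside $D$. In $D$ it interchanges $\Theta_5$ with $\Theta_6$, $\Theta_7$ with $\Theta_8$, and so on, together with their tethers. It remains to define it on the rest $D^\circ$ of $D$. This is a disc if $g$ is even, and a one-holed torus if $g$ is odd.

Prolong the even tethers in parallel along $c_3$ until they reach $P_2$, and tether $\Theta_4$ to $P_2$ along $c_3$ as well. The involution $\rho_2$ preserves $Z$ and $M$, and interchanges $P_1$ and $P_2$ by
$$(a_1,b_1,c_1)\longleftrightarrow(c_2,b_3,a_3).$$
In $M$ it interchanges $\Theta_4$ with $\Theta_5$, $\Theta_6$ with $\Theta_7$, and so on, together with their tethers. This respects their cyclic orders on $\partial M$. It remains to define $\rho_2$ on $Z$ and on the rest $M^\circ$ of $M$. The latter is an annulus if $g$ is odd, and a two-holed torus containing $\Theta_g$ if $g$ is even.

\medskip\noindent
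{\bf The punctures.} In each case below there is a line $L$, disjoint from the tori and tethers, and a braid $\beta$ inverted by $\rho_1$. Unless stated otherwise, we make these choices:
\begin{itemize}
\item $L^-\subset D'$, and $\rho_1$ reverses $L^-$;
\item $L\subset M^\circ$, and $\rho_2$ reverses $L$;
\item $\rho_2$ fixes each puncture in $Z$, and for even $g$ it acts on $\Theta_g$ as the elliptic involution;
\item $\beta=s_2s_1^{-1}$, where $s_1,s_2$ are the two middle edges of $L^-$, in order.
\end{itemize}
Such involutions exist by change of coordinates. On $D^\circ$, center $L^-$ at a fixed point of an involution that rotates the boundary. On $M^\circ$, start from the involution of an annulus that swaps its ends, center $L$ at one of its two fixed points, and attach $\Theta_g$ at the other if $g$ is even.

\medskip\noindent
{\em Case A: $b\leq2$ or $b\equiv3\pmod4$.} If $b\leq1$, let $L=L^-$ be the set of punctures. Otherwise $k=1$, the last puncture of $L$ lies in $D_3$, and its $\rho$-image in $D_1$ is the only puncture off $L$. For $b\leq3$ put $\beta=1$.

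\medskip\noindent
{\em Case B: $b\equiv1\pmod4$, $b\geq5$ and $(g,b)\neq(4,5)$.} Here $k=2$. The last edge $\bar h$ of $L$ lies in $D_3$, and the two punctures off $L$ are the ends of $h=\rho(\bar h)\subset D_1$. Choose $\rho_2$ on $Z$ so that $h\cup\rho_2(h)$ is a core circle. If $b=5$, put $\beta=h\bar h^{-1}$. If $b\geq9$, number the punctures of $L$ from $1$ to $2l+1$, so that $l\geq3$. Put $\beta=s\bar s^{-1}$, where $s=[l+1,l+2]$ and $\bar s=\rho_1(s)=[l-2,l-1]$.

\medskip\noindent
{\em Case C: $(g,b)=(4,5)$.} Put the punctures on a $\rho_1$-invariant diameter of the disc $D$, running from $a_4$ to $a_1$. They span a line $\Lambda$. Let $h$ and $\bar h$ be its first and last edges, let $L$ consist of its last two edges, and put $k=2$ and $\beta=h\bar h^{-1}$. Let $\Omega$ be a neighborhood of the union of $\Theta_4$ and the diameter up to the end of $h$. Define $\rho_2$ on $M$ by the torus model for the pair $(\Lambda,L)$, read backwards, with $\Omega$ the complement of a round disc about the origin. Thus $\rho_2$ preserves $\Omega$, reverses $L$, and fixes both ends of $h$.

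\medskip\noindent
{\em Case D: $b\geq4$ is even and $g$ is odd.} Here $k=1$ and all punctures lie on $L\subset D'$. Define $\rho_1$ on $D^\circ$ by the torus model.

\medskip\noindent
{\em Case E: $b\geq6$ and $g$ are even.} Put punctures $z_0,\dots,z_{b-2}$ on a $\rho$-invariant line in $D_2$. Let $L$ run from $z_1$ to $z_{b-2}$ and let $k=1$, so that $\rho_1$ reverses $L^-$. The last puncture $z_\infty\in D'$ is fixed by $\rho_1$. Before defining $P_2$ and $\rho_2$, push $c_2$ across $z_0$, along an arc in $D_2$ that avoids $L$. From now on $c_2$ denotes the new curve, which is not $\rho_1$-invariant. The disc $D'$ now contains $z_0$ and $z_\infty$; join them there by an edge $e$.

The line $L$ lies in $Z$, and we let $\rho_2$ reverse it. Identify $M^\circ$ with $\R^2/\Z^2$ minus small discs about $(0,\frac14)$ and $(\frac12,\frac14)$. Do this so that $e=[0,\frac12]\times\{0\}$ and $\Theta_g$ is a neighborhood of the circles $x=\frac34$ and $y=\frac12$; for $g=4$ these circles are $a_4$ and $b_4$. Let $\rho_2$ act on $M^\circ$ as translation by $(\frac12,0)$.

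\medskip
In all five cases set
$$F=(A_1B_1)\,A_3\,A_2^{-1}\,(A_4B_4)^{-1}\beta.$$
The five factors commute, and $\rho_1$ inverts $F$. Let $H$ be generated by the three involutions $\rho_1$, $\rho_2$ and $F\rho_1$.

\subsection{Proof of the main result in Cases A--E}

{\bf Step 1: $a_1\sim c_1$.} Let $\Br$ act on $P_1$ and on $P_2$ by the twists about their chains, and put $F'=\rho_2F\rho_2$. On $(P_1,P_2)$, the element $F$ acts as $(u,v)$ and $F'$ acts as $(v,u)$. Pair each remaining factor of $F$ with its conjugate by $\rho_2$.
\begin{itemize}
\item The pair coming from $A_2^{-1}$ consists of twists about boundary circles of $Z$, so it commutes.
\item The pair coming from $(A_4B_4)^{-1}$ commutes if $g\geq5$, and also in Cases A and B with $g=4$. In Case E with $g=4$ it satisfies the braid relation, because $a_4,b_4,\rho_2(a_4)$ is a chain.
\item The pair coming from $s_2s_1^{-1}$ is $(s_2s_1^{-1},s_2s_3^{-1})$, where $s_3$ is the next edge of $L$. It is tame.
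\item In Case B with $b\geq9$ we have $\rho_2(s)=[l,l+1]$ and $\rho_2(\bar s)=[l+3,l+4]$. So $s$ and $\bar s^{-1}$ each give a tame pair. For $b=5$ the edges $\bar h$ and $\rho_2(\bar h)$ are adjacent, so $\bar h^{-1}$ gives a tame pair.
\end{itemize}
When $b=5$ one exceptional pair is left. In Case B it comes from $h$ and is supported in $Z$. In Case C it comes from $(A_4B_4)^{-1}h$ and is supported in $\Omega$. In all cases, the groups generated by the different pairs commute with one another and with the two copies of $\Br$.

Let $N$ be the set of elements of $\Br$ whose action on $P_1$, or equivalently on $P_2$, lies in $H$. It is a normal subgroup by Lemma~\ref{braid}(a), and we must show that $z\in N$. For $b\neq5$ this is Lemma~\ref{braid}(c). For $b=5$ that lemma shows that each element of $E$, acting on $P_1$ or on $P_2$, lies in $H$ up to a factor from the exceptional pair.

In Case C, then, $H$ contains $C_2A_3^{-1}\gamma$, and contains $\epsilon\gamma'$ for each $\epsilon\in E$ acting on $P_2$, with $\gamma,\gamma'$ supported in $\Omega$. The sets $\Omega$, $\rho_1(\Omega)$ and $P_2\cup\rho_1(P_2)$ are pairwise disjoint. So $H$ contains
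$$[\rho_1C_2A_3^{-1}\gamma\rho_1,\ \epsilon\gamma']=[C_2A_2^{-1},\epsilon]=[C_2,\epsilon].$$
Thus $N$ contains $[\sigma_1,E]$, hence also its conjugate $[\sigma_2,E]$, and $z\in N$ by $(*)$.

In Case B with $b=5$, the group $H$ contains $A_1C_1^{-1}\gamma$ with $\gamma$ supported in $Z$. It therefore contains $A_4C_3^{-1}\bar\gamma$, where $\bar\gamma=\rho_1\gamma\rho_1$. Form $r$ from $F$ and $F'$ as in (\ref{r}), and let $r'=F'^{-1}rF'$. The pair coming from $\bar h^{-1}$ cancels in $r$. Since $u^{-1}\sigma_2u=\sigma_1$ and $g\geq5$, we get
$$r'=C_2^{-1}(A_4B_4)^{-1}\theta,\qquad \theta\ \mbox{supported in}\ P_1\cup Z\cup\Theta_5.$$
As $D_2$ has no punctures, $\rho_1(Z)$ can be isotoped into the annulus between $\rho_1(P_1)$ and $a_3$. It then misses $c_2,\Theta_4,\Theta_5,P_1$ and $Z$. So $\bar\gamma$ commutes with $r'$, and
$$[r',A_4C_3^{-1}\bar\gamma]=[(A_4B_4)^{-1},A_4C_3^{-1}].$$
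Conjugating by $\rho_1$ gives $[u^{-1},z]\in N$, and again $z\in N$ by $(*)$.

\medskip\noindent
{\bf Step 2: Lickorish's curves are all equivalent.} Outside Case E, apply $\rho_2,\rho_1,\rho_2$ in turn to $a_1\sim c_1$. We get $c_2\sim a_3$, then $c_2\sim a_2$, and then $a_1\sim\rho_2(a_2)$.

In Case E, apply Lemma~\ref{braid}(b) to the pair coming from $(A_4B_4)^{-1}$. It provides elements of $H$, supported in $P_1\cup Z\cup P_2$, that act on $P_2$ by any prescribed element of $\Br'$. Conjugate them by $\rho_1$, and note that $\rho_1(P_1\cup Z)$ misses $a_1$ and $c_1$. We obtain elements of $H$ that act on $a_1,c_1,b_2$ as $B_2A_2^{-1}$ and as $B_2A_2B_2^{-2}$ do. The first gives $a_1\sim B_2(c_1)$, and applying $C_1A_1^{-1}\in H$ gives $a_1\sim b_2$. The second then gives $a_1\sim a_2$.

Now $F$ fixes $a_2$ and $\rho_2(a_2)$ and takes $a_1$ to $b_1$. So $a_1\sim b_1\sim c_1$ in every case. Applying $\rho_2$ and $\rho_1$ gives
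$$c_2\sim b_3\sim a_3,\qquad a_4\sim b_4\sim c_3,\qquad b_2\sim a_2.$$
Lemma~\ref{equiv}(a) merges these classes, with $(x,x',y,y')$ equal to $(c_1,a_1,b_2,a_2)$, $(c_2,a_3,b_2,a_2)$ and $(c_3,a_4,b_3,a_3)$. One of $D_1,D_2$ has no punctures, so the union of the eleven curves is full by Lemma~\ref{lick}.

\medskip\noindent
{\bf Step 3: $S$ is full.} We add $\Theta_5,\dots,\Theta_g$ in order, with their tethers. Suppose that a full set has been built as far as $\Theta_i$, where $4\leq i<g$. If $i$ is even, apply $\rho_2$ to the union of $P_2$, $\Theta_i$ and its tether. If $i$ is odd, apply $\rho_1$ to the union of $P_1$, $\Theta_i$ and its tether. The image is full and contains $\Theta_{i+1}$ with its tether. It meets the set already built in a copy of $P_1$ or $\rho_1(P_1)$, so Lemma~\ref{glue}(b) applies.

Thus the complement of the discs $D',D_1,D_2,D_3$ is full. We deduce that $S\setminus L^-$ is full.
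\begin{itemize}
\item[A.] This is immediate.
\item[B.] The complement of $h\cup\bar h\cup L^-$ is full, hence so is that of $h\cup L$. The circle $h\cup\rho_2(h)$ does not separate, so $\rho_2$ and $(\dagger)$ show that $S\setminus L$ is full. By $(\dagger)$, so is $S\setminus(\bar h\cup L^-)$. Now use $\rho_1$ and $(\dagger)$.
\item[C.] The set $S\setminus\Lambda$ is full, hence so is $S\setminus L$ by (\ref{model}). Now use $\rho_1$ and $(\dagger)$.
\item[D.] The set $S\setminus L$ is full, and (\ref{model}) applies.
\item[E.] The set $S\setminus(L\cup e)$ is full. The circle $e\cup\rho_2(e)$ does not separate, so $S\setminus L$ is full by $(\dagger)$. Now use $\rho_1$ and $(\dagger)$.
\end{itemize}
Hence $S$ is full: directly if $b\leq1$, and by Lemma~\ref{line}(a) otherwise.

\medskip\noindent
{\bf Step 4: the permutations.} For $b\leq3$, the involutions $\rho_1,\rho_2$ generate all permutations of the punctures. Let $b\geq4$. A $3$-cycle of consecutive punctures of $L$ is induced by $F$ in Cases A, D and E, and by $(FF')^2$ in Cases B and C. Every puncture can be moved onto $L$ by $\langle\rho_1,\rho_2\rangle$. By Lemma~\ref{line}(b), the group $H$ is transitive and induces the alternating group on more than half of the punctures, hence on all of them. In Case A the permutation $\rho_1$ is odd. In the other cases the numbers of punctures fixed by $\rho_1$ and $\rho_2$ differ by two, so one of them is odd. Therefore $H=\Mod_{g,b}$.\qed

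\subsection{The remaining case: four punctures and even genus}\label{four}

Let $g=2m$ with $m\geq2$, and let $Y$ be a surface of genus $m$ with one boundary circle. Humphries' generators of $\Mod(Y)$ are the twists about a chain $x_1,\dots,x_{2m}$ and about a curve $x_0$ that meets only $x_4$.

\begin{lemma}[A normal closure]\label{normal}
Let $N$ be a normal subgroup of $\Mod(Y)$ that contains the commutator of $X_3X_1^{-1}$ with its conjugate by $X_2$. If $N$ acts nontrivially on $H_1(Y;\Z/2\Z)$, then it contains the commutator subgroup of $\Mod(Y)$.
\end{lemma}

\begin{proof}
A neighborhood of $x_1\cup x_2\cup x_3$ is a torus with two boundary curves $d,d'$. Capping $d$ by a marked disc turns the two elements into point-pushes along loops that meet once. Their commutator is a push along a loop parallel to $d'$. So the given commutator is $(T_sT_{d'}^{-1}T_d^j)^{\pm1}$, where $s$ bounds a one-holed torus. It commutes with the hyperelliptic involution, which swaps $d$ and $d'$, so $j=-1$. Thus in $Q=\Mod(Y)/N$ we have
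$$T_s=T_dT_{d'}$$
for this configuration, and for all its images under $\Mod(Y)$.

Take $s$ to bound a neighborhood of $x_1\cup x_2$. The left side commutes with every generator other than $X_3$, and the right side commutes with $X_3$. So all genus $1$ separating twists have the same central image $\zeta\in Q$.

Let $t$ bound a neighborhood of $x_1\cup\dots\cup x_4$. The curves $t,x_0,x_1,x_3$ bound a lantern. Each interior curve of this lantern cobounds a two-holed torus with one of $x_0,x_1,x_3$. The lantern relation therefore gives $T_t=\zeta^3(X_0X_1X_3)^{-2}$ in $Q$. This commutes with $X_5$, the only generator (present if $m\geq3$) whose curve meets $t$. So $T_t$ is central in $Q$ too.

Separating twists of genus $1$ and $2$ generate the Johnson kernel, and the quotient of the Torelli group by this kernel is abelian \cite{Jo1,Jo2}, \cite[Theorem A]{Pu}. So the Torelli group has solvable image in $Q$. The image of $N$ in $\Sp(2m,\Z)$ contains the square of the transvection $T_d$, whose normal closure is the level $2$ congruence subgroup \cite{Me}. A nontrivial normal subgroup of $\Sp(2m,\Z/2\Z)$ has index at most $2$. Hence $Q$ is solvable.

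The commutator subgroup of $\Mod(Y)$ is perfect. For $m=2$ this holds because it is a quotient of the commutator subgroup of the six-strand braid group, which is perfect \cite{GL}. So $Q$ is abelian.
\end{proof}

\begin{lemma}[An asymmetric pair]\label{pair}
There are $\phi\in\Mod(Y)$ and disjoint curves $p,q$ with connected complement that have the following property. Put $\psi=T_pT_q^{-1}$ and $\psi_j=\phi^j\psi\phi^{-j}$. Then the subgroup of $\Mod(Y)\times\Mod(Y)$ generated by the elements
$$G_j=(\psi_j,\psi_{-j}^{-1}),\qquad j\in\Z,$$
contains $1\times[\Mod(Y),\Mod(Y)]$.
\end{lemma}

\begin{proof}
Take the double cover of a disc branched over the vertices $1,\dots,6$ of a regular hexagon, and cap one boundary circle. Regard the result as a genus $2$ subsurface $Y_0$ of $Y$. The chord from $i$ to $j$ lifts to a curve $(ij)$ with twist $T_{ij}$. Number the vertices so that, for $i,j,k$ in cyclic order,
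\begin{equation}\label{band}
T_{ij}(jk)=T_{jk}^{-1}(ij)=(ik).
\end{equation}
Then $\delta=T_{12}T_{23}T_{34}T_{45}T_{56}$ rotates the chords by one step. Put $\phi_0=T_{56}T_{61}\delta$.

If $m=2$, put $\xi=1$. Otherwise choose a chain of $2m-4$ curves in $Y\setminus Y_0$. Replace its first curve by a band sum with $(45)$, using a band that leaves the edge $45$ directly for $\partial Y_0$. Call the resulting chain $e_1,\dots,e_{2m-4}$, and put $\xi=T_{45}^{-1}T_{e_1}\cdots T_{e_{2m-4}}$.

Let $\phi=\phi_0\xi$, $p=(12)$ and $q=(36)$. Write $p_j=\phi^j(p)$ and $q_j=\phi^j(q)$. Since $\xi$ fixes $(12),(23),(36),(45)$, formula (\ref{band}) gives
$$p_1=(23),\quad p_2=(34),\quad q_1=(45),\quad q_2=(61)=\psi(p_1).$$
Consequently
\begin{equation}\label{conj}
\psi_0\psi_1\psi_0^{-1}=T_{q_2}T_{q_1}^{-1},\qquad [\psi_1,\psi_0]=T_{p_1}T_{q_2}^{-1}.
\end{equation}

We first show that $\phi$ and $\psi$ generate $\Mod(Y)$. By (\ref{conj}), all the $p_j$ and $q_j$ are equivalent for $\langle\phi,\psi\rangle$. The group $J$ generated by their twists is normalized by $\phi$. It contains $\Mod(Y_0)$, because $q_2,p_0,p_1,p_2,q_1$ are five sides of the hexagon. So $\xi$ normalizes $J$. Now $T_{p_2}T_{45}\xi(p_2)=e_1$ and $\xi(e_i)=e_{i+1}$, so $J$ contains every $T_{e_i}$. By Lemma~\ref{glue}(a), $J=\Mod(Y)$, and by Lemma~\ref{equiv}(b), $\langle\phi,\psi\rangle$ contains its commutator subgroup. This suffices if $m\geq3$. If $m=2$, then $\phi$ is a product of seven nonseparating twists and so generates the abelianization $\Z/10\Z$.

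Let $N$ be the set of $f$ such that $(1,f)\in\langle G_j\rangle$. It is normalized by $\phi$ and $\psi$, so it is normal. We check the two hypotheses of Lemma~\ref{normal}.

By (\ref{conj}), the commutator $[G_0G_1G_0^{-1},G_1]$ has trivial first coordinate. Its second coordinate is conjugate to $[T_{p_1}^{-1}\psi^{-1}T_{p_1},\psi^{-1}]$. Since $p,p_1,q$ is a chain with connected complement, the first hypothesis holds.

The first coordinates of $\eta=[G_0,G_{-1}]$ and $G_2^{-1}$ are $T_{12}T_{45}^{-1}$ and $T_{61}T_{34}^{-1}$, which satisfy the braid relation. So the second coordinate of $\eta G_2^{-1}\eta(G_2^{-1}\eta G_2^{-1})^{-1}$ lies in $N$. On homology mod $2$ each $\psi_j$ has order two. By (\ref{conj}), the conjugate of this second coordinate by $\phi$ therefore acts as
$$(T_{p_2}T_{q_3}T_{p_{-1}}T_{q_{-1}})^3.$$
Now $\phi_0$ permutes the vertices by the cycle $(1\,2\,3\,4\,6\,5)$. So the mod $2$ classes of $p_2,q_{-1},q_3,p_{-1}$ are those of
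$$(34),\quad \xi^{-1}(24),\quad (25),\quad \xi^{-1}(51).$$
The map $\xi$ changes a class from $Y_0$ by a class orthogonal to $Y_0$. Hence these four classes have the mod $2$ intersection numbers of a chain, and the product of their transvections has order $5$. Its cube is nontrivial, so the second hypothesis holds.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Write $S=Y\cup Z\cup\bar Y$, where $Z$ is an annulus whose core carries the punctures $z_0,z_1,z_2,z_3$ in cyclic order. Let $\rho_1$ interchange $Y$ and $\bar Y$ and reflect the core, fixing $z_0$ and $z_2$. A bar denotes the image or conjugate under $\rho_1$. Take $\phi,p,q,\psi$ from Lemma~\ref{pair}, let $s$ be the edge $[z_0,z_1]$, and put
$$F=\phi\,\bar\phi^{-1}s\,\bar s^{-1},\qquad \rho_2=F\rho_1.$$

For the third involution, choose curves $p^*,q^*$ in $Y$, meeting $p$ and $q$ once respectively, such that the one-holed tori $\Theta=p\cup p^*$ and $q\cup q^*$ are disjoint. Choose a $\rho_1$-invariant curve $c$ that crosses $Z$ twice, just on either side of $z_0$. We require that its arc in $Y$ meets $q^*$ once and misses $q$ and $\Theta$. Put $\Theta'=T_c(q\cup q^*)$. The four tori $\Theta,\Theta',\bar\Theta,\bar\Theta'$ are disjoint.

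Their complement has even genus $g-4$, and $\rho_1$ has two fixed points on it. To model it, take a closed surface in $\R^3$ with its handles along the $x$-axis, invariant under the half-turns about the three axes, and remove a free orbit of four discs. We may identify $\rho_1$ with the half-turn about the $y$-axis, and $z_1,z_3$ with the extreme points on the $x$-axis. We may also arrange that the half-turn about the $x$-axis swaps $\partial\Theta$ and $\partial\Theta'$. This half-turn extends over the tori to an involution $\rho'$ of $S$ that commutes with $\rho_1$ and takes $(p,p^*)$ to $(q,T_c(q^*))$. It inverts $\psi$, so $\rho_3=\psi\rho'$ is an involution.

Let $H=\langle\rho_1,\rho_2,\rho_3\rangle$. It contains $(\rho_3\rho_1)^2=\psi\bar\psi^{-1}$. The conjugates of this element by the powers of $F$ are the $G_j$, acting on $Y\cup\bar Y$. By Lemma~\ref{pair}, all nonseparating curves of $\bar Y$ are equivalent, and hence so are those of $Y$.

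Put $x=\rho_3(p^*)=T_q^{-1}T_c(q^*)$. Then $x\sim\rho_3(p)=q$. Lemma~\ref{equiv}(a), applied to $(x,p,\bar q^*,\bar p)$, merges the two classes. The curve $x$ meets each of $Y$ and $\bar Y$ in one nonseparating arc. Let $J$ be generated by $X$, $\Mod(Y)$ and $\Mod(\bar Y)$. By Lemma~\ref{glue}(a), the sets $Y\cup x\cup\bar q^*$ and $\bar Y\cup x$ are full for $J$. By Lemma~\ref{glue}(b) so is their union, and Lemma~\ref{equiv}(b) gives $J\subset H$. Thus the complement of the line $[z_1,z_2,z_3]$ is full for $H$.

In particular, $Y$ together with the segment running straight across $Z$ to $z_0$ is full, and likewise for $\bar Y$. Up to isotopy, $\bar s^{-1}$ takes one of these two segments to the straight segment ending at $z_3$, which $s$ fixes. So applying $F$ shows that one of $Y,\bar Y$, with the straight segment to $z_3$, is full. Applying $\rho_1$ gives the same for $z_1$. Two uses of Lemma~\ref{glue}(b) now show that $S$ is full.

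Finally, $\rho_1$ and $\rho_3$ induce the transpositions $(z_1\,z_3)$ and $(z_0\,z_2)$, and $F$ induces a $3$-cycle on $z_3,z_0,z_1$. These generate the symmetric group, so $H=\Mod_{g,4}$.\qed

\section{Final remarks}

It was observed in \cite{BF} that a generating set of involutions exhibits $\Mod_{g,b}$ as a quotient of a Coxeter group. Our results give the optimal form of that statement.

\begin{corollary}[Coxeter quotients]
Let $g\geq3$ and $b\geq0$. The smallest rank of a Coxeter group that surjects onto $\Mod_{g,b}$ is $4$ if $g=3$, and $3$ if $g\geq4$.
\end{corollary}

We have not tried to control the orders of the pairwise products of our generators. For which $g$ and $b$ can these orders all be finite, and when can two of the three involutions commute? Our constructions also rely on permuting the punctures, so they do not address Kassabov's questions \cite{Ka} about generating the pure mapping class group by involutions.

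\begin{thebibliography}{APY2}
\bibitem[APY1]{APY1} T. Altun\"oz, M. Pamuk and O. Y\i ld\i z, On the involution generators of the mapping class group of a punctured surface, arXiv:2209.12382.
\bibitem[APY2]{APY2} T. Altun\"oz, M. Pamuk and O. Y\i ld\i z, Minimal generation of mapping class groups: a survey of the orientable case, arXiv:2511.16840.
\bibitem[BF]{BF} T. Brendle and B. Farb, Every mapping class group is generated by 6 involutions, arXiv:math/0307039.
\bibitem[FM]{FM} B. Farb and D. Margalit, {\em A Primer on Mapping Class Groups}, Princeton University Press, 2012.
\bibitem[GL]{GL} E. Gorin and V. Lin, Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids, {\em Mat. Sb.} 78 (1969).
\bibitem[GS]{GS} Q. Guo and D. Sun, The involution rank of ${\rm MCG}(\Sigma_3)$ is four, arXiv:2610.22774.
\bibitem[Jo1]{Jo1} D. Johnson, Homeomorphisms of a surface which act trivially on homology, {\em Proc. Amer. Math. Soc.} 75 (1979).
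\bibitem[Jo2]{Jo2} D. Johnson, The structure of the Torelli group II, {\em Topology} 24 (1985).
\bibitem[Ka]{Ka} M. Kassabov, Generating mapping class groups by involutions, arXiv:math/0311455.
\bibitem[Ko]{Ko} M. Korkmaz, Mapping class group is generated by three involutions, arXiv:1904.08156.
\bibitem[LP]{LP} C. Labru\`ere and L. Paris, Presentations for the punctured mapping class groups in terms of Artin groups, {\em Algebr. Geom. Topol.} 1 (2001), 73--114.
\bibitem[Luo]{Luo} F. Luo, Torsion elements in the mapping class group of a surface, preprint, 2000.
\bibitem[MP]{MP} J. McCarthy and A. Papadopoulos, Involutions in surface mapping class groups, {\em Enseign. Math.} 33 (1987).
\bibitem[Me]{Me} J. Mennicke, Zur Theorie der Siegelschen Modulgruppe, {\em Math. Ann.} 159 (1965).
\bibitem[Mo1]{Mo1} N. Monden, Generating the mapping class group of a punctured surface by involutions, arXiv:0807.0916.
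\bibitem[Mo2]{Mo2} N. Monden, On minimal generating sets for the mapping class group of a punctured surface, arXiv:2103.01525.
\bibitem[Pu]{Pu} A. Putman, The Johnson homomorphism and its kernel, arXiv:0904.0467.
\bibitem[Y]{Y} O. Y\i ld\i z, Generating the mapping class group by three involutions, arXiv:2002.09151.
\end{thebibliography}

\end{document}
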